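\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\k{\Bbbk}
\def\A{\mathcal{A}}
\def\Zz{\mathsf{Z}}
\def\df{\operatorname{df}}
\def\supp{\operatorname{supp}}
\def\Mat{\operatorname{Mat}}
\def\ch{\operatorname{char}}
\def\NH{\mathrm{NH}}
\def\Sym{\mathrm{Sym}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem*{maintheorem}{MAIN THEOREM}

\begin{document}

\title[Weight strings and representation type]
{Weight strings and the representation type of cyclotomic quiver Hecke algebras of type $A_\ell^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\em Mathematics Subject Classification.} 20C08, 16G60, 17B67.}

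\keywords{KLR algebras, Ariki--Koike algebras, weight strings, special biserial algebras, representation type.}

\begin{abstract}
We give a short proof of the theorem of Ariki, Song and Wang on the representation type of cyclotomic quiver Hecke algebras of type $A^{(1)}_\ell$ and level at least three, for every parameter and every characteristic. Passing repeatedly from a weight to the top of a string produces a commutative idempotent truncation with a known Hilbert series. This truncation is wild outside four situations, and the resulting constraint leads directly to the list of finite and tame cases. All levels are treated at once, and the classification in level two is not used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quiver Hecke algebras were introduced by Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro}. Their cyclotomic quotients $R^\Lambda(\beta)$ categorify the weight spaces of the integrable highest weight module $V(\Lambda)$, by Kang--Kashiwara \cite{KK}. In type $A^{(1)}_\ell$ they depend on a parameter $t$, and one value of $t$ gives the blocks of cyclotomic Hecke algebras \cite{BK}.

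Let $\Lambda$ be a dominant integral weight of level $k$, and let $O(\Lambda)$ be the set of $\beta\in Q_+$ for which $\Lambda-\beta$ is dominant. Equivalently, $\Lambda-\beta$ is a dominant maximal weight of $V(\Lambda)$ minus a non-negative multiple of the null root $\delta$. Our aim is to give a simpler proof of the following theorem of Ariki, Song and Wang \cite{ASW}. The explicit finite sets $\mathscr F(\Lambda)$ and $\mathscr T(\Lambda)$ are listed in Subsection \ref{sec::result}.

\begin{maintheorem}
Let $k\geq 3$ and $\beta\in O(\Lambda)$.
\begin{enumerate}
\item If $\beta\in\mathscr F(\Lambda)$, then $R^\Lambda(\beta)$ has finite representation type.
\item $R^\Lambda(\beta)$ is tame in each of the following cases:
\begin{itemize}
\item $\Lambda=k\Lambda_i$, $\beta=\delta$, $\ell=1$ and $t\neq\pm2$;
\item $\Lambda=k\Lambda_i$, $\beta=\delta$, $\ell\geq2$ and $t\neq(-1)^{\ell+1}$;
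\item $\beta\in\mathscr T(\Lambda)$.
\end{itemize}
\item In all remaining cases $R^\Lambda(\beta)$ is wild.
\end{enumerate}
\end{maintheorem}

Levels one and two had been settled by Ariki--Iijima--Park \cite{AIP} and Ariki \cite{Ar}. The proof in \cite{ASW} builds on the result in level two. It organizes the dominant maximal weights into a quiver, isolates a small subquiver, and shows that the successors of this subquiver are wild by going through the shapes of $\Lambda$ in levels $3,4,5,6$. A similar method has been carried out in affine type $C$ \cite{AHSW}. Li and Qi \cite{LQ} found the representation-finite blocks of Ariki--Koike algebras in characteristic different from $2$ by abacus methods, and the criterion for finite type is reformulated through level-rank duality in \cite{HHLQ}.

We replace the quiver and the analysis of its successors by one construction. Start at a weight $\Lambda-\beta$, go to the top of an $\alpha_i$-string through it, and repeat until $\Lambda$ is reached. A move which starts $c$ places from the top of its string and $c'$ places from the bottom is said to have shape $c\times c'$. Every such route gives a commutative local algebra $eR^\Lambda(\beta)e$, whose Hilbert series is the product of the Gaussian binomial coefficients of the shapes. Its terms of degree at most $6$ show that it is wild unless the shapes follow one of four patterns (Theorem \ref{theo::ascent}). This holds for \emph{every} route, so we may choose the first moves freely, and a few such choices determine $\beta$. It then remains to compute the algebras on the list. We need no description of the dominant maximal weights, no tableaux, no derived equivalences and no classification in lower level.

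Several ingredients have predecessors. Proposition \ref{prop::string} is a relative form of the description of minimal $\mathfrak{sl}_2$-categorifications by Chuang--Rouquier \cite{CR}. Our routes, read backwards, are closely related to the piecewise dominant sequences of Hu--Shi \cite{HS2}. Transferring wildness by combining \cite{EN} with \cite{KK} is a technique of Ariki--Park \cite{AP}, also used in \cite{ASW}. The algebras in Section 6 were identified in \cite{ASW} and \cite{Ar}, and we recompute them here.

Section 2 collects the results that we quote. Section 3 contains the construction above. Section 4 gives a reduction lemma and divides the proof into three steps, which occupy Sections 5, 6 and 7.

\subsection*{Conventions}
We fix $\ell\geq1$ and an algebraically closed field $\k$. Tame algebras are understood to be of infinite representation type. A \emph{corner} of an algebra $B$ is an algebra $eBe$ with $e^2=e$. If $B$ is graded, then $e$ is taken homogeneous, and $B_d$ denotes the component of degree $d$.

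\section{Preliminaries}
This section fixes notation and states the known results on which the proof depends.

\subsection{Weights in type $A^{(1)}_\ell$}
Let $I=\{0,1,\ldots,\ell\}$, with indices read modulo $\ell+1$, and let $(a_{ij})$ be the Cartan matrix of type $A^{(1)}_\ell$. We write $\alpha_i$, $h_i$, $\Lambda_i$ for the simple roots, simple coroots and fundamental weights, $Q_+=\sum_i\Z_{\geq0}\alpha_i$, and $W=\langle r_i\mid i\in I\rangle$ for the Weyl group. For an element $\eta$ of the weight lattice we put
$$
\eta(i):=\langle h_i,\eta\rangle=(\alpha_i,\eta),
$$
and we say that $\eta=\eta'$ \emph{on} $J\subseteq I$ if $\eta(j)=\eta'(j)$ for all $j\in J$. On the root lattice, the invariant form $(\ ,\ )$ is positive semidefinite with radical $\Z\delta$, where $\delta=\sum_{i\in I}\alpha_i$.

For $\beta=\sum b_i\alpha_i\in Q_+$, let $|\beta|=\sum b_i$ and $\supp\beta=\{i\mid b_i>0\}$. For $J\subseteq I$, let $\alpha_J=\sum_{j\in J}\alpha_j$. An \emph{arc} is a subset $[p,q]=\{p,p+1,\ldots,q\}$ different from $I$. If $J=[p,q]$ is an arc, then $\alpha_J=\Lambda_p+\Lambda_q$ on $J$.

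From now on $\Lambda=\sum m_i\Lambda_i$ is dominant of level $k=\sum m_i\geq3$, and a \emph{weight} means a weight of $V(\Lambda)$. The \emph{defect} of $\eta=\Lambda-\beta$ is
$$
\df(\eta)=\tfrac12\big((\Lambda,\Lambda)-(\eta,\eta)\big)=(\Lambda,\beta)-\tfrac12(\beta,\beta).
$$
It is $W$-invariant, and
\begin{equation}\label{equ::defect}
\df(\eta+c\alpha_i)=\df(\eta)-c\,(c+\eta(i)).
\end{equation}
We use the following standard facts, see \cite[Chapters 3, 11, 12]{Kac}.
\begin{enumerate}[(P1)]
\item The weights are the $W$-conjugates of the dominant elements of $\Lambda-Q_+$. Each $W$-orbit of weights has exactly one dominant element.
\item If $\eta$ is a weight, then the weights in $\eta+\Z\alpha_i$ form an unbroken string $\eta+c\alpha_i,\ldots,\eta-c'\alpha_i$, with $c,c'\geq0$ and $c'-c=\eta(i)$.
\item If $\eta$ is a weight, then $\df(\eta)\geq0$, with equality if and only if $\eta\in W\Lambda$.
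\item If $\eta\neq\Lambda$ is a weight, then so is $\eta+\alpha_i$ for some $i$, and $\supp(\Lambda-\eta)$ contains some $j$ with $m_j>0$.
\end{enumerate}
It follows from (P2) that $\Lambda-\alpha_J$ is a weight whenever the arc $J$ contains some $j$ with $m_j>0$. Indeed, we may subtract $\alpha_j$ first, and then the other simple roots one at a time, keeping the support connected.

\subsection{Cyclotomic quiver Hecke algebras}
Define polynomials with $Q_{i,i}=0$ and $Q_{i,j}(u,v)=Q_{j,i}(v,u)$ as follows. For $\ell=1$, let $Q_{0,1}=u^2+tuv+v^2$ with $t\in\k$. For $\ell\geq2$, let $Q_{i,i+1}=u+v$ $(0\leq i<\ell)$, let $Q_{\ell,0}=u+tv$ with $t\in\k^\times$, and let $Q_{i,j}=1$ for distinct non-adjacent $i,j$.

Let $\beta\in Q_+$, $h=|\beta|$ and $I^\beta=\{\nu\in I^h\mid\sum_a\alpha_{\nu_a}=\beta\}$. Let $s_a=(a,a+1)\in\mathfrak S_h$.

\begin{Defn}
The algebra $R(\beta)$ is generated by orthogonal idempotents $e(\nu)$ $(\nu\in I^\beta)$ with sum $1$, by elements $x_1,\ldots,x_h$ which commute with each other and with the $e(\nu)$, and by $\psi_1,\ldots,\psi_{h-1}$. The remaining relations are $\psi_ae(\nu)=e(s_a\nu)\psi_a$, $\psi_a\psi_b=\psi_b\psi_a$ for $|a-b|>1$, and
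\begin{align*}
\psi_a^2e(\nu)&=Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})e(\nu),\\
(\psi_ax_b-x_{s_a(b)}\psi_a)e(\nu)&=\delta_{\nu_a,\nu_{a+1}}(\delta_{b,a+1}-\delta_{b,a})e(\nu),
\end{align*}
\begin{multline*}
(\psi_{a+1}\psi_a\psi_{a+1}-\psi_a\psi_{a+1}\psi_a)e(\nu)\\
=\delta_{\nu_a,\nu_{a+2}}\frac{Q_{\nu_a,\nu_{a+1}}(x_a,x_{a+1})-Q_{\nu_a,\nu_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}e(\nu).
\end{multline*}
It is graded by $\deg e(\nu)=0$, $\deg x_a=2$ and $\deg\psi_ae(\nu)=-(\alpha_{\nu_a},\alpha_{\nu_{a+1}})$. Its quotient by the elements $x_1^{m_{\nu_1}}e(\nu)$ is $R^\Lambda(\beta)$. We also write $R_\eta:=R^\Lambda(\Lambda-\eta)$, with $R_\eta=0$ if $\Lambda-\eta\notin Q_+$.
\end{Defn}

We recall two facts from \cite{KL,Ro}. First, for any choice of reduced expressions, the elements $\psi_wx_1^{d_1}\cdots x_h^{d_h}e(\nu)$, with $w\in\mathfrak S_h$, form a basis of $R(\beta)$. Secondly, let $\Sym_c$ be the ring of symmetric polynomials in $x_1,\ldots,x_c$. Then $\k[x_1,\ldots,x_c]$ is free of rank $c!$ over $\Sym_c$, with a homogeneous basis containing $1,x_1,\ldots,x_1^{c-1}$, and the nilHecke algebra $\NH_c:=R(c\alpha_i)$ satisfies
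\begin{equation}\label{equ::nilhecke}
\NH_c\simeq\operatorname{End}_{\Sym_c}(\k[x_1,\ldots,x_c])\simeq\Mat_{c!}(\Sym_c),
\end{equation}
where $x_a$ acts by multiplication.

Let $e(\beta,i^c)$ be the sum of the idempotents $e(\nu,i,\ldots,i)$, with $\nu\in I^\beta$ and $c$ copies of $i$. For $\eta=\Lambda-\beta$, we have the functors $F_i=R_{\eta-\alpha_i}e(\beta,i)\otimes_{R_\eta}-$ and $E_i=e(\beta,i)(-)$ between $R_\eta$-modules and $R_{\eta-\alpha_i}$-modules.

\begin{Theorem}[{\cite{KK}, see also \cite[Theorem 3.4]{Kas}}]\label{theo::KK}
Let $\eta=\Lambda-\beta$ and $h=|\beta|$.
\begin{enumerate}
\item $R_\eta$ is finite-dimensional. It is non-zero if and only if $\eta$ is a weight.
\item If $\eta(i)\geq0$, then $E_iF_i\simeq F_iE_i\oplus\mathrm{id}^{\oplus\eta(i)}$ on $R_\eta$-modules. In the bimodule $e(\beta,i)R_{\eta-\alpha_i}e(\beta,i)$ representing $E_iF_i$, the copies of $\mathrm{id}$ are $x_{h+1}^dR_\eta$ for $0\leq d<\eta(i)$.
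\item If $\eta(i)\leq0$, then $F_iE_i\simeq E_iF_i\oplus\mathrm{id}^{\oplus-\eta(i)}$ on $R_\eta$-modules.
\end{enumerate}
\end{Theorem}

\subsection{Criteria for representation type}\label{sec::criteria}
A finite-dimensional algebra is of finite type, tame or wild, and these cases are exclusive \cite{Dr2}. The next statement is the bimodule case of \cite[Proposition 2.3]{EN}.

\begin{Prop}\label{prop::transfer}
Let $A$, $B$ be finite-dimensional algebras, and let ${}_BX_A$, ${}_AY_B$ be finite-dimensional bimodules such that $A$ is a bimodule summand of $Y\otimes_BX$. If $A$ is wild, then $B$ is wild. In particular, an algebra with a wild quotient or a wild corner is wild.
\end{Prop}

Let $\Zz$ be the path algebra of the quiver with two vertices and two opposite arrows $\rho,\sigma$, modulo the paths of length three. We grade it by path length.

\begin{Prop}\label{prop::wild}
The following algebras are wild.
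\begin{enumerate}
\item $\k[u,v,w]/(u,v,w)^2$ and $D:=\k[u,v]/(u^2,uv^2,v^3)$, see \cite{Dr1} and \cite[(1.1)]{Ri}.
\item $\Zz[x]/(x^2,x\sigma)$, where $x$ is central. This is algebra $(32)$ in \cite[Table W]{Han}.
\end{enumerate}
\end{Prop}

A bound quiver algebra is \emph{special biserial} if at most two arrows start and at most two arrows end at each vertex, and each arrow has a non-zero product with at most one arrow on either side. Such algebras are not wild \cite{WW}. Brauer tree algebras, including $\k[x]/(x^m)$, are of finite type \cite{Sc}. An algebra is of infinite type if one of its corners maps onto $\k[u,v]/(u,v)^2$.

In particular, a finite-dimensional commutative local algebra whose radical is minimally generated by two elements with product zero is tame. We record one consequence.

\begin{Lemma}\label{lem::quadric}
Let $m\geq3$, and let $Q(u,v)$ be a quadratic form in which $u^2$ has a non-zero coefficient. Then $\k[u,v]/(v^m,Q)$ is wild if $Q$ is a square, and tame otherwise.
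\end{Lemma}
\begin{proof}
If $Q$ is a square, we may change $u$ so that $Q=u^2$, and then $D$ is a quotient. Otherwise the two linear factors of $Q$ are minimal generators with product zero.
\end{proof}

\section{Weight strings}
In this section we construct commutative corners of $R_\eta$ and deduce the restrictions that they impose when $R_\eta$ is not wild.

\subsection{The corner attached to a string}
Let $B$ be a finite-dimensional graded algebra, and let $g=x^n+g_1x^{n-1}+\cdots+g_n$ with $g_a\in B$ central of degree $2a$. For $1\leq c\leq n$, let $f=x^c+f_1x^{c-1}+\cdots+f_c$, where $f_a$ is a central indeterminate of degree $2a$. Define
$$
B\langle g,c\rangle:=B[f_1,\ldots,f_c]\big/(\text{coefficients of the remainder of $g$ modulo $f$}).
$$
Thus $B\langle g,1\rangle\simeq B[x]/(g)$ and $B\langle g,n\rangle\simeq B$. For a corner $eBe$ we have
\begin{equation}\label{equ::corner}
e\,B\langle g,c\rangle\,e=(eBe)\langle eg,c\rangle.
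\end{equation}
Let $G_{c,c'}(\tau)=\prod_{a=1}^c(1-\tau^{2(c'+a)})/(1-\tau^{2a})$ be the Gaussian binomial coefficient. Its coefficient of $\tau^{2d}$ is the number of partitions of $d$ which fit in a $c\times c'$ rectangle.

\begin{Prop}\label{prop::string}
Suppose that $\zeta=\Lambda-\gamma$ is a weight and $\zeta+\alpha_i$ is not. Put $B=R_\zeta$, $n=\zeta(i)$ and $h=|\gamma|$, and let $1\leq c\leq n$. There is a polynomial $g$ as above such that
$$
C:=e(\gamma,i^c)\,R_{\zeta-c\alpha_i}\,e(\gamma,i^c)\simeq\Mat_{c!}(B\langle g,c\rangle),
$$
where $f$ corresponds to $\prod_{a=1}^c(x-x_{h+a})$. The graded algebra $B\langle g,c\rangle$ is a corner of $R_{\zeta-c\alpha_i}$. It has a $B$-basis of monomials in the $f_a$, whose degrees are counted by $G_{c,n-c}(\tau)$.
\end{Prop}
\begin{proof}
Since $R_{\zeta+\alpha_i}=0$, we have $E_iB=0$. In other words, $e(\nu)=0$ in $B$ whenever $\nu$ ends in $i$. By Theorem \ref{theo::KK}(2), the algebra $e(\gamma,i)R_{\zeta-\alpha_i}e(\gamma,i)$ has the $B$-basis $1,x_{h+1},\ldots,x_{h+1}^{n-1}$. So $g(x_{h+1})=0$ for a unique monic $g$ of degree $n$ over $B$. The element $x_{h+1}$ is homogeneous and commutes with $B$, so uniqueness shows that $g_a$ is central of degree $2a$.

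The natural homomorphism $B\otimes\NH_c\to C$ is surjective. To see this, use reduced expressions $w=w_1w_2w_3$, with $w_1,w_3\in\mathfrak S_h\times\mathfrak S_c$ and $w_2$ minimal in its double coset. If $w_2\neq1$, then $w_2(h)>h$. Hence $e(\gamma,i^c)\psi_{w_2}e(\nu,i^c)$ vanishes unless $\nu$ ends in $i$, and in that case $e(\nu,i^c)=0$.

By \eqref{equ::nilhecke} it follows that $C\simeq\Mat_{c!}(B')$, where $B'$ is a graded quotient of $B\otimes\Sym_c=B[f_1,\ldots,f_c]$ and a corner of $C$. The element $g(x_1)$ of $B\otimes\NH_c$ maps to zero in $C$, so it acts as zero on $B'\otimes_{\Sym_c}\k[x_1,\ldots,x_c]$. Apply it to $1$. Since $f(x_1)=0$ and $1,x_1,\ldots,x_1^{c-1}$ belong to a basis, the remainder of $g$ modulo $f$ vanishes over $B'$. Thus $B'$ is a quotient of $B\langle g,c\rangle$.

We compare dimensions. The $c$ relations of $\k\langle x^n,c\rangle$ have degrees $2(n-c+1),\ldots,2n$, and their only common zero is $f=x^c$. They therefore form a regular sequence, and $\k\langle x^n,c\rangle$ has Hilbert series $G_{c,n-c}(\tau)$. The $g_a$ generate a nilpotent ideal of $B$, so a monomial basis of $\k\langle x^n,c\rangle$ spans $B\langle g,c\rangle$ over $B$. It has $\binom nc$ elements.

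On the other hand, $E_iB=0$, Theorem \ref{theo::KK} and the Krull--Schmidt theorem give $E_iF_i^aB\simeq(F_i^{a-1}B)^{\oplus a(n-a+1)}$ for $1\leq a\leq n$, by induction on $a$. Hence
$$
\dim C=\dim E_i^cF_i^cB=(c!)^2\binom nc\dim B.
$$
So $\dim B'=\binom nc\dim B$. It follows that $B'=B\langle g,c\rangle$ and that the spanning set is a basis.
\end{proof}

\subsection{Ascents}
\begin{Defn}
Suppose that $\eta$ and $\eta+\alpha_i$ are weights, and let $c\geq1$ and $c'=c+\eta(i)$ be as in (P2). The passage from $\eta$ to $\eta+c\alpha_i$ is the \emph{$i$-climb} from $\eta$, and its \emph{shape} is $c\times c'$. It is \emph{trivial} if $c'=0$, and \emph{thin} if $\min(c,c')=1$. An \emph{ascent} from $\eta$ is a sequence of climbs leading from $\eta$ to $\Lambda$.
\end{Defn}

A climb lowers the defect by $cc'$, by \eqref{equ::defect}. By (P4), any sequence of climbs from $\eta$ extends to an ascent. Only indices $i\in\supp(\Lambda-\eta)$ can occur in it.

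\begin{Theorem}\label{theo::ascent}
Let $\eta$ be a weight such that $R_\eta$ is not wild. In any ascent from $\eta$, the list of non-trivial climbs is one of the following:
\begin{enumerate}[(a)]
\item the empty list;
\item a single thin climb;
\item a single climb of shape $2\times2$;
\item a climb of shape $1\times1$, followed by a thin climb.
\end{enumerate}
\end{Theorem}
\begin{proof}
Start from $R_\Lambda=\k$ and run through the ascent backwards, applying Proposition \ref{prop::string} and \eqref{equ::corner} at each climb. We get an increasing chain of commutative graded algebras. The last one is a corner $\A$ of $R_\eta$, with Hilbert series $\prod G_{c,c'}(\tau)$, the product being over the climbs.

The algebra $\A$ is local and not wild. By Proposition \ref{prop::wild}(1), it is generated by at most two homogeneous elements of positive degree, and it does not map onto $D$. The number of non-trivial climbs equals $\dim\A_2$, so it is at most two.

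Suppose that there is exactly one, and that it is neither thin nor of shape $2\times2$. Then $\dim\A_2=1$, $\dim\A_4=2$ and $\dim\A_6\geq2$. So $\A$ is generated by some $v\in\A_2$ and $u\in\A_4$, with no relation in degrees up to $6$. Every monomial of higher degree lies in $(u^2,uv^2,v^3)$. Hence $\A$ maps onto $D$, a contradiction.

Suppose that there are two. Then $\A_2$ generates $\A$, and $\dim\A_4=1+n_1+n_2$, where $n_a$ counts the partitions of $2$ in the shape of the $a$-th non-trivial climb. This number is $0$ for the shape $1\times1$, it is $1$ for the other thin shapes, and it is $2$ otherwise. If $\dim\A_4\geq3$, then $\A$ maps onto $\k[u,v]/(u,v)^3$ and hence onto $D$. Thus $n_1+n_2\leq1$. If $(n_1,n_2)=(1,0)$, then the second climb provides a subalgebra $\k[u]/(u^2)$ with $u\in\A_2$. As $\dim\A_4=2$, the only quadratic relation is $u^2=0$, and $\A/\A_{\geq6}\simeq D$. We conclude that $n_1=0$ and $n_2\leq1$, which is (d).
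\end{proof}

For $S\subsetneq I$, let $\Delta_S$ be the finite root system with simple roots $\alpha_i$ $(i\in S)$.

\begin{Cor}\label{cor::ascent}
Let $\eta=\Lambda-\beta$ be a weight such that $R_\eta$ is not wild.
\begin{enumerate}
\item If $\eta(i)\geq1$ and $\eta+\alpha_i$ is a weight, then $\eta+\alpha_i\in W\Lambda$.
\item If $S=\supp\beta\neq I$ and $\eta=0$ on $S$, then $\beta$ is a sum of at most two elements of $\Delta_S$.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) Begin an ascent with the $i$-climb. Its shape has $c'>c\geq1$, so we are in case (b) and $c=1$. The later climbs are trivial, so $\df(\eta+\alpha_i)=0$.

(2) Write the weights along an ascent as $\eta+\gamma$, so that $\gamma$ goes from $0$ to $\beta$. For $i\in S$ we have $r_i\eta=\eta$, and $r_i$ reverses every $\alpha_i$-string. Hence a trivial $i$-climb replaces $\gamma$ by $r_i\gamma$. A thin one replaces it by $\gamma+\alpha_i$ or $r_i(\gamma-\alpha_i)$, and one of shape $2\times2$ replaces it by $\gamma+2\alpha_i$. Now apply Theorem \ref{theo::ascent}.
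\end{proof}

\section{Representation type of cyclotomic quiver Hecke algebras}
We need one more general lemma, after which we set out the proof.

\subsection{A reduction lemma}
The following strengthens the reduction along paths in \cite[Subsection 4.2]{ASW}. The inner product argument is the classical one for saturated sets of weights \cite[13.4]{Hum}.

\begin{Lemma}\label{lem::monotone}
Let $\mu$ be a dominant weight, and let $\eta$ be any weight with $\eta-\mu\in Q_+$. If $R_\eta$ is wild, then $R_\mu$ is wild.
\end{Lemma}
\begin{proof}
We use induction on the height of $\gamma=\eta-\mu$. If $\gamma\neq0$, then
$$
(\eta,\gamma)=(\mu,\gamma)+(\gamma,\gamma)>0,
$$
because both terms are non-negative, the second vanishes only for $\gamma\in\Z\delta$, and $(\mu,\delta)=k$. So $\eta(i)\geq1$ for some $i\in\supp\gamma$. By Theorem \ref{theo::KK}(2) and Proposition \ref{prop::transfer}, $R_{\eta-\alpha_i}$ is wild, and the induction hypothesis applies to $\eta-\alpha_i$.
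\end{proof}

\subsection{Main result}\label{sec::result}
The set $\mathscr F(\Lambda)$ consists of $0$ and the following elements.
\begin{enumerate}[(F1)]
\item $\alpha_i$, where $m_i\geq2$.
\item $\alpha_J$, where $J=[p,q]$ is an arc with $p\neq q$, and $\Lambda=\Lambda_p+\Lambda_q$ on $J$.
\end{enumerate}
Let $\mathscr T'(\Lambda)$ consist of the following elements.
\begin{enumerate}[(T1)]
\item $\alpha_J$, where $J=[p,q]$ is an arc with $p\neq q$, and $\Lambda$ equals $m\Lambda_p+\Lambda_q$ or $\Lambda_p+m\Lambda_q$ on $J$, with $m\geq2$.
\item $2\alpha_i+\alpha_{i-1}+\alpha_{i+1}$, where $\ell\geq3$, $m_i=2$ and $m_{i-1}=m_{i+1}=0$.
\item $2\alpha_i+\alpha_j$, where $\ell\geq2$, $j=i\pm1$, $m_i=3$ and $m_j=0$.
\item $2\alpha_i$, where $m_i=4$.
\item $\alpha_i+\alpha_j$, where $j\neq i,i\pm1$ and $m_i=m_j=2$.
\end{enumerate}
The set $\mathscr T(\Lambda)$ is obtained from $\mathscr T'(\Lambda)$ by deleting (T2) and (T4) if $\ch\k=2$, and by deleting (T3) if $\ch\k=3$. These are the sets $\mathscr F(\Lambda)$ and $\mathscr T(\Lambda)$ of \cite[Subsection 4.4]{ASW}.

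\subsection{Main strategy}
Let $\beta\in O(\Lambda)$.

\smallskip
\textbf{Step 1:} If $R^\Lambda(\beta)$ is not wild and $\supp\beta=I$, then $\beta=\delta$ and $\Lambda=k\Lambda_i$ for some $i$ (Proposition \ref{prop::step1}).

\smallskip
\textbf{Step 2:} The algebras $R^{k\Lambda_i}(\delta)$, and the algebras $R^\Lambda(\beta)$ with $\beta\in\mathscr F(\Lambda)\cup\mathscr T'(\Lambda)$, have the types asserted in the Main Theorem (Propositions \ref{prop::free}, \ref{prop::T34} and \ref{prop::T2}).

\smallskip
\textbf{Step 3:} If $R^\Lambda(\beta)$ is not wild and $\supp\beta\neq I$, then $\beta\in\mathscr F(\Lambda)\cup\mathscr T'(\Lambda)$ (Propositions \ref{prop::step3a} and \ref{prop::step3b}).

\smallskip
Steps 1 and 3 show that every algebra not covered by Step 2 is wild. So the three steps together prove the Main Theorem.

\section{Proof of Step 1}

\begin{Prop}\label{prop::step1}
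Let $\beta\in O(\Lambda)$ have support $I$. If $R^\Lambda(\beta)$ is not wild, then $\Lambda=k\Lambda_i$ for some $i$, and $\beta=\delta$.
\end{Prop}
\begin{proof}
The weight $\Lambda-\delta$ has defect $k$, and $R_{\Lambda-\delta}$ is not wild by Lemma \ref{lem::monotone}. Suppose that at least two of the $m_j$ are positive, and let $m_i$ be the least positive one. Then $1\leq m_i\leq k-2$, since $k\geq3$. The arc $I\setminus\{i\}$ contains some $j$ with $m_j>0$, so $\Lambda-\delta+\alpha_i$ is a weight. Its defect is $k-m_i-1>0$, which contradicts Corollary \ref{cor::ascent}(1). Hence $\Lambda=k\Lambda_i$ for some $i$.

Suppose that $\beta\neq\delta$. Then $\Lambda-(\beta-\delta)$ is a weight different from $\Lambda$ by (P1), so $i\in\supp(\beta-\delta)$ by (P4). By Lemma \ref{lem::monotone}, $R_\eta$ is not wild for the weight $\eta=\Lambda-\delta-\alpha_i$. But $\eta(i)=k-2\geq1$ and $\df(\eta+\alpha_i)=k$, which again contradicts Corollary \ref{cor::ascent}(1).
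\end{proof}

\section{Proof of Step 2}
The non-local algebras of this section are handled by one criterion.

\begin{Lemma}\label{lem::chain}
Let $\A$ be a finite-dimensional algebra with orthogonal idempotents $e_p,\ldots,e_q$ of sum $1$, where $p<q$ are integers. Suppose that $\A$ is generated by these, by elements $\rho_a\in e_a\A e_{a-1}$ and $\sigma_a\in e_{a-1}\A e_a$ for $p<a\leq q$, and by central nilpotent elements $z_p,\ldots,z_{q+1}$. Suppose also that
\begin{gather*}
\rho_a\sigma_a=z_ae_a,\qquad\sigma_a\rho_a=z_ae_{a-1},\\
z_be_a=0\ \text{ for }b\neq a,a+1,\qquad e_a\A e_b=0\ \text{ for }|a-b|\geq2.
\end{gather*}
Then $\A$ is special biserial.
\end{Lemma}
\begin{proof}
The algebra is generated by the idempotents, the $\rho_a$ and $\sigma_a$, and the two loops $z_pe_p$ and $z_{q+1}e_q$. Give $\rho_a,\sigma_a$ the colour $a$, and give the loops the colours $p$ and $q+1$. By the second line of conditions, generators of different colours have product zero. Long products in a single colour vanish because the $z_a$ are nilpotent, so the coloured elements generate the radical. At each vertex there are two colours, with one incoming and one outgoing generator of each. After discarding redundant generators we have a special biserial presentation.
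\end{proof}

\subsection{The case $\beta=\alpha_J$}
Let $J\subseteq I$. An element $\nu\in I^{\alpha_J}$ is a total order on $J$. For $j\in J$, define a central element $y_j$ by $y_je(\nu)=x_ae(\nu)$, where $\nu_a=j$. Put $\k[y]=\k[y_j\mid j\in J]$. As no residue is repeated, the $\psi_a$ satisfy the braid relations. We write $\psi_{\nu,\nu'}=\psi_we(\nu')$, where $w$ is the permutation with $w\nu'=\nu$. The quadratic relations give
\begin{equation}\label{equ::product}
\psi_{\nu,\xi}\,\psi_{\xi,\nu'}=\prod Q_{i,j}(y_i,y_j)\cdot\psi_{\nu,\nu'},
\end{equation}
where the product is over the pairs $\{i,j\}$ which are ordered in one way by both $\nu$ and $\nu'$, and in the other way by $\xi$. Compare the next lemma with the monomial bases of \cite{HS1}.

\begin{Lemma}\label{lem::free}
The $\k[y]$-module $e(\nu)R^\Lambda(\alpha_J)e(\nu')$ is generated by $\psi_{\nu,\nu'}$. Its annihilator is generated by the polynomials
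$$
y_j^{m_j}\prod_iQ_{i,j}(y_i,y_j)\qquad(j\in J),
$$
where $i$ runs over the elements which precede $j$ in both $\nu$ and $\nu'$.
\end{Lemma}
\begin{proof}
The module $e(\nu)R(\alpha_J)e(\nu')$ is free on $\psi_{\nu,\nu'}$. Its intersection with the cyclotomic ideal is generated by the elements $y_j^{m_j}\psi_{\nu,\xi}\psi_{\xi,\nu'}$ with $\xi_1=j$. By \eqref{equ::product}, the coefficient of $\psi_{\nu,\nu'}$ in such an element is divisible by the $j$-th polynomial. It equals that polynomial when $\xi$ is obtained from $\nu$ by moving $j$ to the front.
\end{proof}

Each $\nu$ orients the Dynkin diagram on $J$, with arrows from earlier to later nodes. Orders with the same orientation give isomorphic idempotents, by \eqref{equ::product}. Moreover, $e(\nu)=0$ if the orientation has a source $j$ with $m_j=0$.

\begin{Prop}\label{prop::free}
\begin{enumerate}
\item $R^\Lambda(\beta)$ is of finite type for $\beta\in\mathscr F(\Lambda)$. In case {\rm(F2)} it has the graded algebra $\Zz$ as a corner.
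\item $R^\Lambda(\beta)$ is tame in cases {\rm(T1)} and {\rm(T5)}.
\item $R^{k\Lambda_i}(\delta)$ is wild if $\ell=1$ and $t=\pm2$, or if $\ell\geq2$ and $t=(-1)^{\ell+1}$. It is tame otherwise.
\end{enumerate}
\end{Prop}
\begin{proof}
We have $R^\Lambda(0)=\k$ and $R^\Lambda(\alpha_i)=\k[x]/(x^{m_i})$. In case (T5), Lemma \ref{lem::free} gives the basic algebra $\k[y_i,y_j]/(y_i^2,y_j^2)$, which is special biserial and of infinite type. For $\ell=1$ it gives
$$
R^{k\Lambda_i}(\delta)=\k[y_0,y_1]/(y_i^k,\ y_0^2+ty_0y_1+y_1^2),
$$
and Lemma \ref{lem::quadric} applies.

In the other cases, rename the nodes of $J=\supp\beta$ consecutively as $0,1,\ldots,n$, keeping the polynomial attached to each edge. We can do this so that one of the following holds:
\begin{enumerate}[(i)]
\item $J$ is an arc, $n\geq1$, and $\Lambda=m\Lambda_0+\Lambda_n$ on $J$, with $m\geq1$;
\item $J=I$, $n=\ell\geq2$, and $\Lambda=m\Lambda_0$, with $m=k$.
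\end{enumerate}
Define linear forms $z_a=Q_{a-1,a}(y_{a-1},y_a)$ for $1\leq a\leq n$. Put $z_0=0$, and put $z_{n+1}=y_n$ in case (i) and $z_{n+1}=Q_{n,0}(y_n,y_0)$ in case (ii).

An orientation with $m_j>0$ at every source $j$ has a unique sink $a$, and is determined by it. Here $0\leq a\leq n$ in case (i), and $1\leq a\leq n$ in case (ii). Choose one idempotent $e_a=e(\nu)$ for each sink. Then $R^\Lambda(\beta)$ is Morita equivalent to its corner $\A$ at $\sum e_a$. Lemma \ref{lem::free} gives $e_a\A e_b=0$ for $|a-b|\geq2$, and
\begin{align*}
e_a\A e_a&=\k[y]/(y_0^m,\ z_az_{a+1},\ z_b\ (b\neq a,a+1))\qquad(a\geq1),\\
e_0\A e_0&=\k[y]/(y_0^mz_1,\ z_b\ (b\neq1)),\\
e_a\A e_{a-1}\simeq e_{a-1}\A e_a&\simeq\k[y]/(y_0^m,\ z_b\ (b\neq a)).
\end{align*}
The generators $\rho_a$ and $\sigma_a$ of the modules in the last line have degree $1$. They satisfy $\rho_a\sigma_a=z_ae_a$ and $\sigma_a\rho_a=z_ae_{a-1}$, by \eqref{equ::product}.

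Let $m=1$. Then $e_a\A e_a=\k[y_a]/(y_a^2)$, the modules in the last line are one-dimensional, and $\rho_a\sigma_a$, $\sigma_a\rho_a$ are non-zero. After rescaling the arrows, $\A$ is the Brauer tree algebra of a line with no exceptional vertex. Its corner at $e_0+e_1$ is $\Zz$. This settles (F2).

Let $m\geq2$. The relations $z_3=\cdots=z_{n+1}=0$ eliminate $y_2,\ldots,y_n$, so
$$
e_1\A e_1=\k[y_0,y_1]/(y_0^m,\ \bar z_1\bar z_2),
$$
where the images $\bar z_1,\bar z_2$ both involve $y_1$. Hence $\A$ is of infinite type. If $z_1,\ldots,z_{n+1}$ are linearly independent, they generate $\k[y]$, and $\A$ is tame by Lemma \ref{lem::chain}. This is always so in case (i).

In case (ii), these forms are $y_j+y_{j+1}$ $(0\leq j<\ell)$ and $y_\ell+ty_0$ in the original labels. They are dependent exactly when $t=(-1)^{\ell+1}$. Then $\bar z_1$ and $\bar z_2$ are proportional, and $e_1\A e_1$ is wild by Lemma \ref{lem::quadric}.
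\end{proof}

\subsection{The cases (T2), (T3) and (T4)}
In these cases $\alpha_i$ occurs twice in $\beta$. Every other $j\in\supp\beta$ occurs once, is a neighbour of $i$, and has $m_j=0$. For such $j$, we rescale $x_ae(\nu)$ when $\nu_a=j$, and $\psi_ae(\nu)$ when $(\nu_a,\nu_{a+1})=(i,j)$, so that $Q_{i,j}(u,v)=u-v$. Since $e(j\cdots)=0$, we have $\psi_1e(ij\cdots)=0$. The quadratic and braid relations now give
\begin{equation}\label{equ::small}
\begin{gathered}
(x_1-x_2)\,e(ij\cdots)=0,\qquad(x_1-x_3)(x_2-x_3)\,e(iij\cdots)=0,\\
e(iji\cdots)=\psi_2\psi_1\,e(iij\cdots)\,\psi_2.
\end{gathered}
\end{equation}

\begin{Prop}\label{prop::T34}
In case {\rm(T4)}, $R^\Lambda(\beta)$ is wild if $\ch\k=2$, and tame otherwise. In case {\rm(T3)}, it is wild if $\ch\k=3$, and tame otherwise.
\end{Prop}
\begin{proof}
Proposition \ref{prop::string} gives $R^\Lambda(2\alpha_i)\simeq\Mat_2(\k\langle x^{m_i},2\rangle)$. Write $f=(x-x_1)(x-x_2)=x^2-vx-u$. Modulo $f$,
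$$
x^3\equiv(v^2+u)x+uv,\qquad x^4\equiv v(v^2+2u)x+u(v^2+u).
$$

In case (T4), the basic algebra is therefore $\k[u,v]/(v(v^2+2u),\,u(v^2+u))$. If $\ch\k\neq2$, then $v$ and $v^2+2u$ are minimal generators with product zero. If $\ch\k=2$, then $D$ is a quotient.

In case (T3), we get $\k\langle x^3,2\rangle=\k[v]/(v^3)$ with $u=-v^2$. By the last identity in \eqref{equ::small}, $R^\Lambda(\beta)$ is Morita equivalent to its corner at $e(iij)$. Apply Proposition \ref{prop::string} to the weight $\Lambda-2\alpha_i$ and the index $j$. It shows that this corner is $R^\Lambda(2\alpha_i)[x]/(g)$, with $x=x_3$ and $g$ quadratic. The second identity in \eqref{equ::small} forces $g=f$. So the basic algebra is $\k[x,v]/(v^3,\,x^2-vx+v^2)$. The quadratic form is a square exactly when $\ch\k=3$, and Lemma \ref{lem::quadric} applies.
\end{proof}

\begin{Prop}[{cf.\ \cite[Proposition 11.4]{Ar}}]\label{prop::T2}
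In case {\rm(T2)}, $R=R^\Lambda(\beta)$ is wild if $\ch\k=2$, and tame otherwise.
\end{Prop}
\begin{proof}
Write $0,+,-$ for $i,i+1,i-1$. Put $\nu=(0,0,+,-)$ and
$$
e_1=x_2\psi_1e(\nu),\qquad e_2=e(0,+,-,0).
$$
The element $x_2\psi_1$ is an idempotent of $\NH_2$, with $\psi_1x_2\psi_1=\psi_1$, and it generates $\NH_2$ as an ideal. Interchanging adjacent entries $+$ and $-$ gives isomorphic idempotents. Together with \eqref{equ::small}, this shows that $R$ is Morita equivalent to its corner $\A$ at $e_1+e_2$.

For $j\in\{0,+,-\}$, define a central element $y_j$ by $y_je(\xi)=\sum_{\xi_a=j}x_ae(\xi)$. In $R^\Lambda(2\alpha_0)$ we have $x_1+x_2=x_1x_2=0$. So \eqref{equ::small} gives
$$
y_0e_1=y_\pm^2e_1=0,\qquad y_+e_2=y_-e_2=x_1e_2,\qquad x_1^2e_2=0.
$$
We apply Proposition \ref{prop::string} repeatedly, starting from $\Lambda$. Subtracting $2\alpha_0,\alpha_+,\alpha_-$ in turn shows that $e_1\A e_1$ has the basis $1,y_+,y_-,y_+y_-$. In particular, $\A$ is of infinite type. Subtracting $\alpha_0,\alpha_+,\alpha_-,\alpha_0$ in turn shows that $e_2\A e_2$ has the basis $1,x_1,x_4,x_1x_4$. The last application is allowed because $\Lambda-\alpha_+-\alpha_-$ is not a weight, by (P4). Thus both corners are generated by $y_0,y_+,y_-$.

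Put $\phi=\psi_3\psi_2e(\nu)$ and $\phi^*=\psi_2\psi_3e_2$, and let $\rho=\phi\psi_1\in e_2\A e_1$ and $\sigma=e_1\phi^*\in e_1\A e_2$. The basis of $R(\beta)$ shows that $e(\nu)Re(\nu)$ is generated by $\psi_1$ and the $x_a$, and that
$$
e_2Re(\nu)=\phi\,e(\nu)Re(\nu),\qquad e(\nu)Re_2=e(\nu)Re(\nu)\,\phi^*.
$$
We have $\NH_2\,x_2\psi_1=\k[x_1,x_2]\psi_1$ and $x_2\psi_1\NH_2=x_2\psi_1\k[x_1,x_2]$. Also, the $x_a$ pass through $\phi$ and $\phi^*$ up to a permutation of indices. Hence $e_2\A e_1=(e_2\A e_2)\rho$ and $e_1\A e_2=\sigma(e_2\A e_2)$. So $\A$ is generated by $e_1,e_2,\rho,\sigma,y_0,y_+,y_-$.

Set $z_1=y_+-y_-$, $z_2=y_0-y_+-y_-$ and $z_3=y_0$. Then $z_1e_2=z_3e_1=0$. Using \eqref{equ::small} and $\psi_1x_2^2\psi_1=(x_1+x_2)\psi_1$ in $\NH_2$, we find
\begin{align*}
\rho\sigma&=\psi_3(\psi_2\psi_1\psi_2)\psi_3e_2=\psi_3^2e_2=(x_4-x_3)e_2=z_2e_2,\\
\sigma\rho&=x_2\psi_1(x_2-y_+)(x_2-y_-)\psi_1e(\nu)=z_2e_1.
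\end{align*}
If $\ch\k\neq2$, then $z_1,z_2,z_3$ have the same span as $y_0,y_+,y_-$, and $\A$ is tame by Lemma \ref{lem::chain}.

If $\ch\k=2$, then $z_2=z_1+z_3$ annihilates $\rho$ and $\sigma$. So there is a homomorphism $\Zz[x]/(x^2)\to\A$ with $x\mapsto y_+$. It is onto, since $y_+$ and $z_2$ generate both $e_1\A e_1$ and $e_2\A e_2$. Every non-zero ideal of $\Zz[x]/(x^2)$ contains $x\sigma\rho$ or $x\rho\sigma$, and their images $y_+y_-e_1$ and $x_1x_4e_2$ are non-zero. Hence $\A\simeq\Zz[x]/(x^2)$, which is wild by Proposition \ref{prop::wild}(2).
\end{proof}

\section{Proof of Step 3}
We first apply Proposition \ref{prop::string} to one family with a non-commutative corner.

\begin{Lemma}\label{lem::two-arcs}
Let $\beta=\alpha_J+\alpha_K$, where $J$ and $K$ are arcs, possibly overlapping. Suppose that $\alpha_J$ is as in {\rm(F2)} and that $\Lambda-\beta=0$ on $K$. Then $R^\Lambda(\beta)$ is wild.
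\end{Lemma}
\begin{proof}
List the nodes of $K$ consecutively as $j_1,\ldots,j_n$. Put $\eta_0=\Lambda-\beta$ and $\eta_a=\eta_{a-1}+\alpha_{j_a}$. Then $\eta_1(j_1)=2$, and $\eta_a(j_a)=1$ for $a\geq2$. The element $\eta_n=\Lambda-\alpha_J$ is a weight of defect $1$. The same holds for $\eta_1,\ldots,\eta_{n-1}$, since $\eta_{a-1}=r_{j_a}\eta_a$ for $a\geq2$. By \eqref{equ::defect}, each $\eta_a+\alpha_{j_a}$ has negative defect, so it is not a weight.

Proposition \ref{prop::string} now shows that $R_{\eta_a}$ is a corner of $R_{\eta_{a-1}}$ for $a\geq2$. Hence $\Zz$ is a corner of $R_{\eta_1}$, by Proposition \ref{prop::free}(1). One more application, with \eqref{equ::corner}, gives a corner $\Zz[x]/(x^2+g_1x+g_2)$ of $R_{\eta_0}$. Here $g_1\in\Zz_2=\k\rho\sigma+\k\sigma\rho$ and $g_2\in\Zz_4=0$. Its quotient by $x\sigma$ is the wild algebra of Proposition \ref{prop::wild}(2).
\end{proof}

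For the rest of this section, let $0\neq\beta\in O(\Lambda)$, $\mu=\Lambda-\beta$ and $S=\supp\beta$. We assume that $S\neq I$ and that $R_\mu$ is not wild.

\subsection{The case where $\mu$ does not vanish on $S$}
The passage from $\mu$ to $\mu+\alpha_K$ in the next proof is familiar from Stembridge's study of dominant weights \cite{St}, and it also underlies the quiver of \cite{ASW}.

\begin{Prop}\label{prop::step3a}
If $\mu(i)\geq1$ for some $i\in S$, then $\beta$ is as in {\rm(F1)} or {\rm(T1)}.
\end{Prop}
\begin{proof}
Let $K=[p,q]$ be the connected component of $\{i\}\cup\{j\in S\mid\mu(j)=0\}$ which contains $i$. The reflections $r_j$ with $j\in K\setminus\{i\}$ fix $\mu$, and a product of them takes $\alpha_i$ to $\alpha_K$. So $\lambda=\mu+\alpha_K$ is $W$-conjugate to $\mu+\alpha_i$.

We claim that $\lambda$ is dominant. If $j\notin S$, then $\lambda(j)\geq m_j$, because $\Lambda-\lambda=\beta-\alpha_K$ lies in $Q_+$ and is supported in $S$. If $j\in S\setminus K$ is adjacent to $K$, then $\mu(j)\geq1$ by the choice of $K$, and $\alpha_K(j)=-1$ since $S\neq I$. For all other $j\in S$ we have $\alpha_K(j)\geq0$. This proves the claim.

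By (P1), $\lambda$ and $\mu+\alpha_i$ are weights. Corollary \ref{cor::ascent}(1) gives $\lambda\in W\Lambda$, and so $\lambda=\Lambda$. Thus
$$
\beta=\alpha_K,\qquad\Lambda=\Lambda_p+\Lambda_q+\mu(i)\Lambda_i\ \text{ on }K.
$$
If $i\in\{p,q\}$, this is (F1) or (T1). Otherwise, let $\Lambda'=\Lambda-(\mu(i)-1)\Lambda_i$. The quotient $R^{\Lambda'}(\beta)$ of $R^\Lambda(\beta)$ is wild by Lemma \ref{lem::two-arcs}, applied to the arcs $[p,i]$ and $[i+1,q]$. This is a contradiction.
\end{proof}

\subsection{The case where $\mu$ vanishes on $S$}

\begin{Prop}\label{prop::step3b}
If $\mu=0$ on $S$, then $\beta\in\mathscr F(\Lambda)\cup\mathscr T'(\Lambda)$.
\end{Prop}
\begin{proof}
We have $\beta(j)=m_j\geq0$ for $j\in S$, and $\df(\mu)=\frac12(\beta,\beta)$. By Corollary \ref{cor::ascent}(2), $\beta$ is a sum of at most two elements of $\Delta_S$.

If $S$ is disconnected, then it has two components $J$ and $K$, and $\beta=\alpha_J+\alpha_K$. A component with more than one node would be as in (F2), which Lemma \ref{lem::two-arcs} excludes. So $\beta$ is as in (T5).

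Now let $S=[p,q]$. Identify $\alpha_p,\alpha_{p+1},\ldots$ with $\epsilon_1-\epsilon_2,\epsilon_2-\epsilon_3,\ldots$ in $\Z^{|S|+1}$. The reflections $r_j$ $(j\in S)$ fix $\mu$ and generate all permutations of the coordinates. The coordinates of $\beta$ are weakly decreasing, with successive differences $m_p,\ldots,m_q$. Their sum is zero, and the sum of their absolute values is at most $4$. This leaves the following cases, with $d\geq0$.

(1) $\beta=(1,0^d,-1)$. This is (F1) or (F2).

(2) $\beta=(1,1,0^d,-1,-1)$. For $d=0$ this is (T2). For $d\geq1$ it is excluded by Lemma \ref{lem::two-arcs}, with $J=[p+1,q-1]$ and $K=S$.

(3) $\beta=(2,0^d,-1,-1)$ or $(1,1,0^d,-2)$. For $d=0$ these are (T3). Let $d\geq1$. We treat the first vector; for the second, interchange $p$ and $q$. The nodes $p$ and $q$ are not adjacent, $m_p=2$, and $\df(\mu)=3$. The vector $\alpha_p+\alpha_q$ is a permutation of $\beta-\alpha_p=(1,1,0^{d-1},-1,-1)$. Hence $\mu+\alpha_p+\alpha_q$ is conjugate to $\Lambda-\alpha_p$, and so it is a weight. By (P2), $\mu+\alpha_p$ is also a weight.

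The $p$-climb from $\mu$ and the $q$-climb from $\mu+\alpha_p$ have square shapes of area at most $3$, so both have shape $1\times1$. They lead to a weight of defect $1$. An ascent which begins with them therefore has three non-trivial climbs, contrary to Theorem \ref{theo::ascent}.

(4) $\beta=(2,0^d,-2)=2\alpha_S$. For $d=0$ this is (T4). For $d\geq1$ we have $p\neq q$ and $\Lambda=2\Lambda_p+2\Lambda_q$ on $S$. By Lemma \ref{lem::monotone}, $R_\eta$ is not wild for the weight $\eta=\Lambda-\alpha_S$. But $\eta(q)=1$, and $\eta+\alpha_q=\Lambda-\alpha_{[p,q-1]}$ is a weight of defect $1$. This contradicts Corollary \ref{cor::ascent}(1).
\end{proof}

This completes Step 3, and with it the proof of the Main Theorem.

\end{document}
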